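# Optimality of the ball for infinitely many Steklov eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Steklov eigenvalues of domains in $\mathbb R^N$, $N\ge3$, with the volume of the unit ball. Let $n_\ell$ be the first index at which the ball has the eigenvalue $\ell$. We prove that the ball is a strict local maximizer of the $n$-th eigenvalue if and only if $n=n_\ell$ for some $\ell$. The maximality holds against all Lipschitz domains close to the ball in measure, however wildly their boundaries oscillate. For smooth perturbations we find a single neighbourhood of the ball which works for all $\ell$, with a remainder of optimal order. As a consequence, in every class of domains with uniformly bounded geometry which contains it, the ball is the unique global maximizer of the eigenvalue of index $n_\ell$ for all large $\ell$.

**Keywords:** Steklov eigenvalues, domain perturbations, isoperimetric inequalities, eigenvalue clusters.

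**Mathematics Subject Classification:** 35P15, 35P20, 35J25, 49Q10.

## 1. Introduction

Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^N$, with outer normal $\nu$. The Steklov problem

$$
\begin{cases}\Delta u=0,&\text{in }\Omega,\\ u_\nu=\lambda u,&\text{on }\partial\Omega,\end{cases}\tag{1.1}
$$

has eigenvalues $0=\lambda_0(\Omega)<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$, counted with multiplicity. For the unit ball $B$ they are the integers $\ell\ge0$, and the multiplicity of $\ell$ is the dimension $d_\ell$ of the space of spherical harmonics of degree $\ell$. The cluster $\lambda=\ell$ therefore begins at the index

$$
n_\ell=d_0+\dots+d_{\ell-1}=\binom{\ell+N-2}{N-1}+\binom{\ell+N-3}{N-1}.
$$

For $N=3$ this is $n_\ell=\ell^2$.

Ferrero and Lamberti [10] proved that the spectrum of (1.1) is continuous along uniformly Lipschitz perturbations whose perimeters converge. They also showed that faster oscillations of the boundary make the eigenvalues jump, or collapse to zero. Results of this kind concern one eigenvalue at a time. Here we ask in which direction the eigenvalues move when the ball is perturbed at fixed volume, and whether the answer is uniform in the index.

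For $\lambda_1$ the answer is classical. The ball is the maximizer, by the inequalities of Weinstock [20] and Brock [6]; see [5] for a quantitative version and [8] for the second variation. For higher indices, maximizers exist in a relaxed class [4]. In the plane, Alland and Viator [1] showed that the disc is not even a local maximizer of any $\lambda_n$ with $n\ge2$.

The closest earlier work is that of Viator and Osting [18] for $N=3$ and of Tan and Viator [15] for $N\ge4$. They proved that the ball is stationary for $\lambda_{n_\ell}$, and proposed it as a candidate maximizer. Their arguments are of first order: they show that the one-sided derivative in each direction is nonpositive. This does not decide the question in directions where the first variation vanishes, and these include all odd perturbations. The computations of Antunes [2], as summarized in [15], suggest that in $\mathbb R^3$ the ball is the global maximizer of $\lambda_4$, but not of $\lambda_9$ or $\lambda_{16}$.

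Our results are stated in Section 3, and hold for every $N\ge3$.

Theorem 3.1 shows that the ball is a strict local maximizer of every $\lambda_{n_\ell}$. Closeness is required only in measure, so the competitors may have any topology and any perimeter. In particular, boundary oscillations of all three types considered in [10] are allowed. By Proposition 3.4, no other index has this property.

Theorem 3.2 is the main result. It gives one neighbourhood of the ball in which

$$
\lambda_{n_\ell}(\Omega)\le \ell\left(1-c\,\frac{\operatorname{Per}(\Omega)-\operatorname{Per}(B)}{\operatorname{Per}(B)}\right)\qquad\text{for all }\ell\ge1 .
$$

Perturbation theory cannot give this, because a deformation of size $\varepsilon$ makes the clusters overlap once $\ell\varepsilon$ is large. Weyl's law cannot give it either, because its remainder has the size of a whole cluster.

Theorem 3.3 removes the closeness to the ball. In the uniform classes of domains used in spectral stability theory, the ball is exactly the maximizer of $\lambda_{n_\ell}$ for all large $\ell$. We do not prove maximality among all domains, and the computations just mentioned suggest that this is false in general.

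The paper is organized as follows. Section 2 contains the notation and two lemmas, on products of spherical harmonics and on Gaussian beams. Section 3 contains the statements, which are proved in Sections 4–7.

## 2. Preliminaries and notation

### 2.1. Domains

Throughout, $N\ge3$, $\alpha=(N-2)/2$, and all domains are bounded, Lipschitz and of volume $|B|$. Constants $c,C>0$ depend only on $N$ unless we say otherwise. We write $\mathsf P$ for a quantity of the form $(2\ell)^C$, which may change from line to line.

We use polar coordinates $x=r\theta$, with $\theta\in\mathbb S=\partial B$. All volume and surface integrals are divided by $\operatorname{Per}(B)$, so that $\mathbb S$ has measure one. We set

$$
\Omega_\rho=\{r<1+\rho(\theta)\},\qquad \delta(\Omega)=\frac{\operatorname{Per}(\Omega)}{\operatorname{Per}(B)}-1,\qquad \mathcal F(\Omega)=\min_y|(\Omega-y)\triangle B| .
$$

We use two known results. The quantitative isoperimetric inequality [11] states that $\mathcal F(\Omega)^2\le C\delta(\Omega)$. Weyl's law for Lipschitz domains [13] gives

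$$
\lim_{n\to\infty}\lambda_n(\Omega)/\lambda_n(B)=(1+\delta(\Omega))^{-1/(N-1)}.\tag{2.1}
$$

We call $\Omega$ *centred* if $\int_\Omega\theta\,dx=0$. Minimizing $y\mapsto\int_\Omega|x-y|\,dx$ shows that every domain has a centred translate. Since $\big|\int_B\frac{x-y}{|x-y|}\,dx\big|\ge c\min\{|y|,1\}$, the translation is $O(|\Omega\triangle B|)$ when $|\Omega\triangle B|$ is small. Hence

$$
|\Omega\triangle B|\le C\mathcal F(\Omega)\quad\text{if $\Omega$ is centred and $\mathcal F(\Omega)$ is small.}\tag{2.2}
$$

### 2.2. Products of spherical harmonics

Let $H_j$ be the space of spherical harmonics of degree $j$. On it $-\Delta_{\mathbb S}$ equals $\kappa_j=j(j+2\alpha)$. The projection $\Pi_j$ onto $H_j$ has kernel $d_j\varphi_j(x\cdot y)$, where $\varphi_j$ is the Gegenbauer polynomial normalized by $\varphi_j(1)=1$.

For a polynomial $g$ put $[g]_m=\int_{\mathbb S}(g\varphi_m)(x_1)$. The classical recurrences for $\varphi_m$ and an integration by parts give

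$$
\begin{aligned}
2(m+\alpha)[tg]_m&=(m+2\alpha)[g]_{m+1}+m[g]_{m-1},\\
2(m+\alpha)[(1-t^2)g']_m&=(m+2\alpha)(m+2\alpha+1)[g]_{m+1}-m(m-1)[g]_{m-1}.
\end{aligned}\tag{2.3}
$$

Fix $\ell\ge1$ and define

$$
P_m(j)=d_j[\varphi_\ell\varphi_j]_m,\qquad c_m(j)=\tfrac12(\kappa_j-\kappa_\ell-\kappa_m)-\ell .
$$

Let $Y$ and $Y'$ run through orthonormal bases of $H_\ell$ and $H_j$. For $f\in H_m$ and $f'\in H_{m'}$, the Funk–Hecke formula gives

$$
\frac1{d_\ell}\sum_{Y,Y'}\Big(\int fYY'\Big)\Big(\int f'YY'\Big)=P_m(j)\int ff'.\tag{2.4}
$$

Thus $P_m$ is a probability distribution on the integers $j\equiv\ell+m\pmod 2$ with $|\ell-m|\le j\le\ell+m$.

We have $c_m(j)\Pi_j(fY)=-\Pi_j(\nabla f\cdot\nabla Y+\ell fY)$. Moreover $\sum Y^2=d_\ell$, $\sum Y\nabla Y=0$ and $\sum(\xi\cdot\nabla Y)^2=d_\ell\kappa_\ell|\xi|^2/(N-1)$ for tangent vectors $\xi$. It follows that

$$
\sum_jP_m(j)c_m(j)=-\ell,\qquad \sum_jP_m(j)c_m(j)^2=\frac{\kappa_\ell\kappa_m}{N-1}+\ell^2.\tag{2.5}
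$$

In the second variation of the cluster, the following two quantities compete:

$$
S_m=\sum_{j\ne\ell}\frac{P_m(j)c_m(j)^2}{\ell-j},\qquad w_m=\frac\ell2\,(4\ell+N-3+\kappa_m).
$$

**Lemma 2.1.** *Let $c_0=1/(44(N-1))$.*

1. *If $m$ is even and $m\le2\ell$, then $P_m(\ell)\ge\mathsf P^{-1}$.*
2. *If $m$ is odd and $3\le m\le2\ell-1$, then $S_m\le w_m-c_0\ell\kappa_m$.*

*Proof.* Put $L=\ell+\alpha$ and $\beta=N-3=2\alpha-1$. For odd $m$ let

$$J_m=\sum_j\frac{P_m(j)}{\kappa_j-\kappa_\ell}.$$

Sums of this type were studied by Din [9], who showed that they vanish in our range when $N=3$, and by Askey, Koornwinder and Rahman [3]. We derive the estimate that we need directly.

**Step 1: two recurrences.** Let $\mathcal L=(1-t^2)\partial_t^2-(2\alpha+1)t\partial_t$ and $v=\varphi_\ell$. For a polynomial $u$ set $f=(\mathcal L+\kappa_\ell)u$, $y=uv$ and $w=(1-t^2)u'v'$. Differentiation gives

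$$
2w=(\mathcal L+2\kappa_\ell)y-fv,\qquad (1-t^2)(w+\kappa_\ell y)'-4\alpha tw=(1-t^2)fv'.
$$

Apply $[\,\cdot\,]_k$ to the second identity, with $k=m-1$. Use (2.3), and eliminate $w$ by the first identity. The result is

$$
\begin{aligned}
\mathsf a_m[y]_m-\mathsf b_m[y]_{m-2}={}&(k+2\alpha)(k+1-2\alpha)[fv]_m-k(k-1+4\alpha)[fv]_{m-2}\\
&+4(k+\alpha)[(1-t^2)fv']_k,
\end{aligned}
$$

where

$$
\begin{aligned}
\mathsf a_m&=m(m+2\alpha-1)(4L^2-m^2),\\
\mathsf b_m&=(m-1)(m+2\alpha-2)\big(4L^2-(m+2\alpha-2)^2\big).
\end{aligned}
$$

The choice $u=v$ gives $\mathsf a_mP_m(\ell)=\mathsf b_mP_{m-2}(\ell)$. For even $2\le m\le2\ell$ we have

$$0<\frac{\mathsf a_m}{\mathsf b_m}\le\Big(1+\frac Cm\Big)\Big(1+\frac C{2\ell+2-m}\Big).$$

Since $P_0(\ell)=1$, this proves (1).

Next choose $u=\sum_{j\le4\ell,\,j\ne\ell}d_j\varphi_j/(\kappa_j-\kappa_\ell)$. Then $f=d_\ell\varphi_\ell-\sum_{j\le4\ell}d_j\varphi_j$. Integration against the last sum evaluates polynomials of degree at most $4\ell$ at $t=1$. For odd $m<2\ell$, parity therefore gives $[fv]_m=-1$ and $[(1-t^2)fv']_{m-1}=0$. Also $[y]_m=J_m$. Hence

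$$
\mathsf a_mJ_m=\mathsf b_mJ_{m-2}+2\beta(m-1+\alpha),\qquad J_1=\frac{\beta}{4L^2-1}.\tag{2.6}
$$

**Step 2: a lower bound for $J_m$.** Let $\iota_m=(4\kappa_\ell+\beta\kappa_m)^{-1}$ and $X=2\alpha(m-1)(m+2\alpha-1)$. Then

$$
\begin{aligned}
\mathsf a_m\iota_m&=m(m+2\alpha-1)-X\kappa_m\iota_m,\\
\mathsf b_m\iota_{m-2}&=(m-1)(m+2\alpha-2)-X\kappa_{m-2}\iota_{m-2}.
\end{aligned}
$$

Since $\kappa_m\iota_m$ increases with $m$, we obtain $\mathsf a_m\iota_m\le\mathsf b_m\iota_{m-2}+2(m-1+\alpha)$. Also $J_1=\beta\iota_1$. Induction in (2.6) gives $J_m\ge\beta\iota_m$ for odd $m<2\ell$.

**Step 3: proof of (2).** We use the identity

$$
\frac1{\ell-j}=-\frac{2L}{\kappa_j-\kappa_\ell}-\frac1{j+\ell+2\alpha}.
$$

By (2.5), $\sum_j P_m(j)(\kappa_j-\kappa_\ell)=\kappa_m$. Therefore

$$
S_m=\frac L2\Big(\kappa_m+4\ell-(\kappa_m+2\ell)^2J_m\Big)-\sum_j\frac{P_m(j)c_m(j)^2}{j+\ell+2\alpha}.
$$

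The denominators in the last sum are at most $2L+m$. By (2.5) and Step 2, $w_m-S_m\ge G(\kappa_m)+\Theta$, where

$$
G(\kappa)=\frac L2\,\frac{\beta(\kappa+2\ell)^2}{4\kappa_\ell+\beta\kappa}-\frac{\alpha\kappa+\ell\kappa_1}2,\qquad 
\Theta=\frac{\kappa_\ell\kappa_m/\kappa_1+\ell^2}{2L+m},
$$

and $\kappa_1=N-1$.

Suppose that $N\ge4$, and recall that $\ell\ge2$. The function $G$ is convex, and

$$
G(\kappa_1)=-\frac{2L\ell}{2L-1}\ge-\frac{5\ell}4,\qquad G'(\kappa_1)=\frac\ell2\,\frac{4L(\alpha-1)+1}{(2L-1)^2}>0.
$$

Since $\kappa_m\ge m\kappa_1$ and $m\ge3$, we have $\Theta\ge(3\kappa_\ell+\ell^2)/(2L+3)\ge11\ell/8$. Thus $w_m-S_m\ge\Theta/11$. Finally $\Theta\ge\ell\kappa_m/(4\kappa_1)$, because $m\le 2L$ and $\kappa_\ell\ge\ell L$.

Suppose that $N=3$. Then $G(\kappa)=-\kappa/4-\ell$, $2L+m\le4\ell$ and $\kappa_m\ge12$. Hence

$$
w_m-S_m\ge\frac{(\ell-1)\kappa_m}8-\frac{3\ell}4\ge\frac{(\ell-2)\kappa_m}{16},
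$$

which suffices for $\ell\ge3$. The remaining case is $\ell=2$, $m=3$. For $j=1,3,5$ we have $P_3(j)=\frac9{35},\frac4{15},\frac{10}{21}$ and $c_3(j)=-10,-5,4$. So $w_3-S_3=20-\frac{1040}{63}>3$, which also suffices. ∎

### 2.3. Gaussian beams

Let $\Psi^k$ be the Fréchet space of classical pseudodifferential operators of order $k$ on $\mathbb S$. The Dirichlet-to-Neumann map of the ball is

$$A=\sum_jj\Pi_j=(\alpha^2-\Delta_{\mathbb S})^{1/2}-\alpha\in\Psi^1.$$

Let $\Gamma$ be the manifold of oriented great circles, with its invariant probability measure. If $Q\in\Psi^k$ commutes with $A$, its principal symbol is $|\xi|^kq(\gamma)$, where $q\in C^\infty(\Gamma)$ and $\gamma$ is the great circle determined by $(x,\xi)$.

For $\gamma$ spanned by a positively oriented orthonormal pair $(v_1,v_2)$, let $e_{j,\gamma}$ be the function $((v_1+iv_2)\cdot x)^j$ normalized in $L^2(\mathbb S)$. By Schur's lemma,

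$$
\operatorname{Tr}(\Pi_jW)=d_j\int_\Gamma\langle We_{j,\gamma},e_{j,\gamma}\rangle\,d\gamma\quad\text{for every operator }W.\tag{2.7}
$$

The next lemma is the first term of the symbol calculus of Guillemin [12] and Uribe [17].

**Lemma 2.2.** *Let $Q$ range over a bounded set of self-adjoint operators in $\Psi^1$ which commute with $A$. Then, uniformly in $Q$, $j$ and $\gamma$,*

$$
\langle Qe_{j,\gamma},e_{j,\gamma}\rangle=jq(\gamma)+O(1),\qquad \|(Q-jq(\gamma))e_{j,\gamma}\|^2=O(1+j).
$$

*Proof.* After a rotation, $e=e_{j,\gamma}$ is a multiple of $(x_1+ix_2)^j$. It is annihilated by

$$Z_0=A+i(x_1\partial_2-x_2\partial_1),\qquad Z_p=(x_1+ix_2)\partial_p-x_p(\partial_1+i\partial_2),\quad 3\le p\le N.$$

The common zero set of their symbols is the cone over $\gamma$. Near this cone, the real and imaginary parts of the symbols of $Z_3,\dots,Z_N$ are defining functions for it. By Hadamard's lemma, for $k=1,2$,

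$$
Q^k-q(\gamma)^kA^k=\sum_p\big(B_pZ_p+Z_p^*B_p'\big)+R,
$$

with $B_p$, $B_p'$ and $R$ bounded in $\Psi^{k-1}$. Thus $\langle Q^ke,e\rangle=(jq(\gamma))^k+O((1+j)^{k-1})$, which gives both estimates. ∎

## 3. Main results

The first result concerns arbitrary perturbations which are small in measure.

**Theorem 3.1.** *Let $N\ge3$. There exists $C=C(N)$ such that, for every $\ell\ge1$ and every bounded Lipschitz domain $\Omega\subset\mathbb R^N$ with $|\Omega|=|B|$ and $\mathcal F(\Omega)\le(2\ell)^{-C}$,*

$$
\lambda_{n_\ell}(\Omega)\le\lambda_{n_\ell}(B)-(2\ell)^{-C}\mathcal F(\Omega)^2 .
$$

For smooth perturbations, neither the neighbourhood nor the constant depends on the index.

**Theorem 3.2.** *Let $N\ge3$. There exist an integer $K\ge2$ and a constant $c>0$, depending only on $N$, such that if $\|\rho\|_{C^K(\mathbb S)}\le c$ and $|\Omega_\rho|=|B|$, then*

$$
\lambda_{n_\ell}(\Omega_\rho)\le\big(1-c\,\delta(\Omega_\rho)\big)\,\lambda_{n_\ell}(B)\qquad\text{for every }\ell\ge1.\tag{3.1}
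$$

By (2.1), the linear dependence on $\delta$ in (3.1) is optimal. The proof does not give an explicit value of $K$.

To state the global result, we use the classes $C^{K,1}(\mathcal A)$ of [10, Section 2.2]. The atlas $\mathcal A$ is a fixed finite family of cuboids. In each cuboid which meets its boundary, a domain of the class is the subgraph of a function $g_j\in C^{K,1}$. We write $C^{K,1}_M(\mathcal A)$ for the subclass in which all the $g_j$ have norm at most $M$.

**Theorem 3.3.** *Let $N\ge3$ and let $K$ be as in Theorem 3.2. For every atlas $\mathcal A$ and every $M>0$ there exists $\ell_0$ such that*

$$
\lambda_{n_\ell}(\Omega)\le\lambda_{n_\ell}(B)
$$

*for all $\ell\ge\ell_0$ and all $\Omega\in C^{K,1}_M(\mathcal A)$ with $|\Omega|=|B|$. Equality holds only if $\Omega$ is a ball.*

The restriction $N\ge3$ in Theorems 3.1 and 3.2 is necessary, by [1]. The restriction on the index is also necessary. For the last index of a cluster this was shown in [15, 18].

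**Proposition 3.4.** *If $n_\ell<n<n_{\ell+1}$, there are domains of volume $|B|$, arbitrarily close to $B$ in $C^\infty$, with $\lambda_n(\Omega)>\lambda_n(B)$.*

## 4. Proof of Theorem 3.1

By (2.2), the theorem follows from the next statement. We shall need its extra term in Section 5.

**Lemma 4.1.** *Let $\Omega$ be centred, and put*

$$
a=\frac1{2\ell},\qquad \tau=\frac{|\Omega\triangle B|}{\operatorname{Per}(B)},\qquad E=\int_{\partial\Omega\cap\{r>1-a\}}(1-\theta\cdot\nu)\,dS .
$$

*There exist $c,C>0$ such that, if $\tau\le(2\ell)^{-C}$, then*

$$
\lambda_{n_\ell}(\Omega)\le\ell-c\,\ell\min\{E,\sqrt\tau\}-(2\ell)^{-C}\tau^2 .
$$

*Proof.* As in the proofs of the weighted isoperimetric inequalities behind [5, 6], we bound boundary integrals from below by the divergence theorem. We take $C$ so large that all the quantities $\mathsf P\tau^{1/N}$ below are small.

**Step 1: reduction to a matrix.** Let $de$ be the measure $(1-\theta\cdot\nu)\,dS$ on $\partial\Omega\cap\{r>1-a\}$. Put $E'=\min\{E,\sqrt\tau\}$. Let $s=1$ if $E\le\sqrt\tau$, and $s=\sqrt\tau/E$ otherwise, so that $sE=E'$.

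Put $X=x/\max\{r,1/2\}$. For every Lipschitz function $f$,

$$
\mathfrak b(f):=\int_\Omega\operatorname{div}(f^2X)\,dx+s\int f^2\,de\le\int_{\partial\Omega}f^2\,dS.\tag{4.1}
$$

Let $R=1+a$ and $\mathcal Y=\bigoplus_{j\le3\ell}H_j$. For $Y\in H_j$ put $\widetilde Y=\min\{r,R\}^jY(\theta)$, and extend this map linearly to $\mathcal Y$. With $\chi=\mathbf 1_\Omega-\mathbf 1_B$ we have

$$
\int_\Omega|\nabla\widetilde Y|^2\,dx-\ell\,\mathfrak b(\widetilde Y)=\langle(A-\ell+V)Y,Y\rangle,
$$

where

$$
\begin{aligned}
\langle VY,Y'\rangle&=\int\chi\,G_{Y,Y'}\,dx-\ell s\int\widetilde Y\widetilde Y'\,de,\\
G_{Y,Y'}&=\nabla\widetilde Y\cdot\nabla\widetilde Y'-\ell\operatorname{div}(\widetilde Y\widetilde Y'X).
\end{aligned}
$$

Define

$$
\omega(r)=\min\{|r-1|,a\},\qquad D=\int|\chi|\,\omega\,dx,\qquad Z=D+E'.
$$

For $0<t\le a$ we have $\tau\le Ct+D/t$, and hence $\tau^2\le CD$. We write $\mathsf R$ for any error of size $O(\mathsf P\tau^{1/N}Z)$.

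Let $u(\theta)=\int_0^\infty\chi(r\theta)r^{N-1}dr$ and $u_m=\Pi_mu$. Then $\|u\|_{L^1}\le\tau$. The volume constraint and the centring give $u_0=u_1=0$.

For unit vectors $Y,Y'\in\mathcal Y$ we have $|G_{Y,Y'}|\le\mathsf P$ and $|G_{Y,Y'}(r\theta)-G_{Y,Y'}(\theta)|\le\mathsf P\omega(r)$. Consequently

$$
\|V\|\le\mathsf P(\tau+E'),\qquad V=V_0+O(\mathsf PZ),\qquad \langle V_0Y,Y'\rangle=\int_{\mathbb S}u\,G_{Y,Y'}.\tag{4.2}
$$

If $Y\in H_\ell$ and $Y'\in H_j$, then $G_{Y,Y'}=\nabla_{\mathbb S}Y\cdot\nabla_{\mathbb S}Y'-(\kappa_\ell+\ell)YY'$ on $\mathbb S$. Integration by parts gives

$$
\langle V_0Y,Y'\rangle=\sum_mc_m(j)\int_{\mathbb S}u_mYY'.\tag{4.3}
$$

**Step 2: the distant part of $\Omega$.** We claim that $v:=\int_{r>R}|\chi|\,dx=\mathsf R$. If $s<1$, then $v\le\tau=\sqrt\tau E'$.

Suppose that $s=1$. Choose $t\in(1+a/2,R)$ such that the slice $\Omega\cap\{r=t\}$ has area $\sigma\le\mathsf PD$. The set $\Omega\cap\{r>t\}$ has volume $v_t\le\mathsf PD$. By the divergence theorem for the field $\theta$, its perimeter is at most

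$$E+2\sigma+(N-1)v_t\le\mathsf PZ.$$

The isoperimetric inequality now gives $v\le v_t\le\tau^{1/N}v_t^{1-1/N}=\mathsf R$.

**Step 3: the trace on $H_\ell$.** Summing over an orthonormal basis of $H_\ell$, we find $d_\ell^{-1}\sum G_{Y,Y}=-h(r)$, where

$$
h(r)=\ell r^{2\ell-2}\big[(2\ell+N-1)r-(2\ell+N-2)\big]\quad\text{for }\tfrac12<r<R,
$$

and $h\le0$ for $r<1/2$. In particular $h(1)=\ell$ and $h'(1)=\ell(4\ell+N-3)$. For $r<R$, the difference $h-\ell$ has the sign of $r-1$, and $|h-\ell|\ge\omega$.

Since $\int\chi=0$, Step 2 gives

$$
d_\ell^{-1}\operatorname{Tr}(\Pi_\ell V)=-W_1-W_2+\mathsf R,\tag{4.4}
$$

where

$$
W_1=\int_{r<R}|\chi||h-\ell|\,dx\ge D+\mathsf R,\qquad W_2=\ell s\int\min\{r,R\}^{2\ell}\,de\ge\frac{\ell E'}4 .
$$

Let $\psi=\sum_{m\le2\ell}u_m$, so that $\|\psi\|_{C^2}\le\mathsf P\tau$. We claim that

$$
W_1\ge\tfrac12h'(1)\|\psi\|^2+\mathsf R,\qquad W_2\ge\tfrac\ell2\|\nabla_{\mathbb S}\psi\|^2+\mathsf R,\tag{4.5}
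$$

with norms in $L^2(\mathbb S)$.

On each ray, the function $\chi(h-\ell-h'(1)\psi)$ can be negative for $r<R$ only where $r-1$ has the sign of $\psi$ and $|r-1|\le\mathsf P|\psi|$. There $h-\ell=h'(1)(r-1)+O(\mathsf P\psi^2)$. Therefore

$$
\int_0^R\chi\,\big(h-\ell-h'(1)\psi\big)r^{N-1}dr\ge-\tfrac12h'(1)\psi^2-\mathsf P|\psi|^3 .
$$

Integrating over $\mathbb S$, and using $\int u\psi=\|\psi\|^2$, proves the first inequality in (4.5).

If $s<1$, the second inequality holds because $\mathsf P\tau^2=\mathsf R$. Suppose that $s=1$. Take a cutoff $\zeta(r)$ supported in $|r-1|<a$, with $\zeta(1)=1$ and $\|\zeta\|_{C^2}\le\mathsf P$. Put $\xi=\zeta\nabla_{\mathbb S}\psi$. Since $\xi\perp\theta$, we have $1-\theta\cdot\nu\ge-\xi\cdot\nu-|\xi|^2/2$. Equivalently,

$$
\big(1+\tfrac12|\xi|^2\big)(1-\theta\cdot\nu)\ge-\big(\xi+\tfrac12|\xi|^2\theta\big)\cdot\nu .
$$

Set $U=r^{2\ell}(\xi+\frac12|\xi|^2\theta)$. Then

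$$
\begin{aligned}
(1+\mathsf P\tau^2)\frac{W_2}\ell&\ge-\int_{\partial\Omega}U\cdot\nu=-\tfrac12\|\nabla_{\mathbb S}\psi\|^2-\int\chi\operatorname{div}U\,dx\\
&=-\tfrac12\|\nabla_{\mathbb S}\psi\|^2-\int_{\mathbb S}u\,\Delta_{\mathbb S}\psi+\mathsf R=\tfrac12\|\nabla_{\mathbb S}\psi\|^2+\mathsf R.
\end{aligned}
$$

This proves (4.5).

**Step 4: second-order perturbation.** Let $\mu$ be the eigenvalue of index $n_\ell$ of $A-\ell+V$ on $\mathcal Y$, counting from zero. The spectral gaps of $A$ equal one. By the Schur complement formula, $\mu$ differs by $O(\|V\|^3)=\mathsf R$ from the least eigenvalue of

$$
\mathcal M=\Pi_\ell V\Pi_\ell+\sum_{j\le3\ell,\ j\ne\ell}\frac{\Pi_\ell V\Pi_jV\Pi_\ell}{\ell-j}\qquad\text{on }H_\ell.
$$

We shall prove that

$$
\mu\le-\eta,\qquad \eta:=\mathsf P^{-1}D+\tfrac18c_0\ell E'.\tag{4.6}
$$

Let $\psi_{\rm ev}$ be the even part of $\psi$. By (4.2), $\mathcal M=\Pi_\ell V_0\Pi_\ell+O(\mathsf PZ)$. The matrix $\Pi_\ell V_0\Pi_\ell$ has trace zero. By (2.4), (4.3) and Lemma 2.1(1), its norm is at least $\mathsf P^{-1}\|\psi_{\rm ev}\|$. Hence

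$$\mu\le-\mathsf P^{-1}\|\psi_{\rm ev}\|+\mathsf PZ.$$

If $\mu\le-\ell Z$, then (4.6) holds. We may therefore assume that $\|\psi_{\rm ev}\|\le\mathsf PZ$, and so $\mathsf P\|\psi_{\rm ev}\|^2=\mathsf R$.

We now bound the least eigenvalue of $\mathcal M$ by $d_\ell^{-1}\operatorname{Tr}\mathcal M$. In the second term of $\mathcal M$ we may replace $V$ by $V_0$, with an error $\mathsf R$. The modes $m>2\ell$ couple $H_\ell$ only to degrees $j>\ell$, so their contribution is nonpositive. By (2.4), (4.3) and (4.4),

$$
\mu\le-W_1-W_2+\sum_{\substack{3\le m\le2\ell-1\\ m\text{ odd}}}S_m\|u_m\|^2+\mathsf R .
$$

Lemma 2.1(2) gives, for these $m$,

$$
S_m\le(1-\mathsf P^{-1})\tfrac12h'(1)+(1-c_0)\tfrac\ell2\kappa_m.
$$

Together with (4.5), this yields $\mu\le-\mathsf P^{-1}W_1-c_0W_2+\mathsf R$. For $C$ large the error $\mathsf R$ is absorbed, and (4.6) follows.

**Step 5: conclusion.** On $\mathcal Y$ we have $\frac12\|Y\|^2\le\mathfrak b(\widetilde Y)\le2\|Y\|^2$. By (4.1) and (4.6), there is a subspace of dimension $n_\ell+1$ on which

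$$
\int_\Omega|\nabla\widetilde Y|^2\,dx\le\Big(\ell-\frac\eta2\Big)\mathfrak b(\widetilde Y)\le\Big(\ell-\frac\eta2\Big)\int_{\partial\Omega}\widetilde Y^2\,dS .
$$

The minimax principle and the inequality $\tau^2\le CD$ complete the proof. ∎

## 5. Proof of Theorem 3.2

Both sides of (3.1) are continuous under $C^1$ convergence, so it is enough to consider smooth $\rho$. If the theorem is false, there is a sequence of domains $\Omega=\Omega_\rho$ and integers $\ell$ such that

$$
\rho\to0\ \text{ in }C^\infty(\mathbb S),\qquad \delta=\delta(\Omega)>0,\qquad \lambda_{n_\ell}(\Omega)>\ell\,(1-o(\delta)).\tag{5.1}
$$

We omit the index of the sequence. In this section, constants may depend on the sequence but not on its index.

We may assume that the domains are centred. By Section 2.1, $\|\rho\|_{L^1}\le C\tau\le C\sqrt\delta$. Since $\rho$ is bounded in $C^\infty$, interpolation gives

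$$
\|\rho\|_{C^k}\le C_{k,\eta}\,\delta^{1/2-\eta}\qquad\text{for all }k\text{ and all }\eta>0.\tag{5.2}
$$

**Step 1: very small perturbations.** Let $M\ge1$ be large, depending on $N$, and suppose that $\delta\le(2\ell)^{-M}$ along a subsequence. Then Lemma 4.1 applies, and $\|\rho\|_\infty<1/(2\ell)$ by (5.2). Thus

$$
1+\delta=E+\int_\Omega\frac{N-1}r\,dx\le E+1 .
$$

Moreover $E\le C\|\nabla\rho\|^2\le C\|\rho\|_{L^1}\|\rho\|_{C^2}\le\sqrt\tau$. Lemma 4.1 gives $\lambda_{n_\ell}(\Omega)\le\ell(1-c\delta)$, which contradicts (5.1).

We may therefore assume that $\delta>(2\ell)^{-M}$. In particular $\ell\to\infty$. Put $\varepsilon=\delta^{1/2-1/(200M)}$. Then $\psi=\rho/\varepsilon$ is bounded in $C^\infty$, and

$$
\varepsilon^2\le C\delta\,\ell^{0.01},\qquad \varepsilon^3=o(\delta).\tag{5.3}
$$

**Step 2: averaging.** Transplant the Dirichlet-to-Neumann map of $\Omega_\rho$ unitarily to $L^2(\mathbb S)$, using the radial parametrization and the square root of its Jacobian. We obtain a self-adjoint operator $\Lambda_\rho\in\Psi^1$ whose principal symbol is the length of covectors in the metric of $\partial\Omega_\rho$. It depends smoothly on $\rho$, as follows from its representation by layer potentials [16, Chapter 7, §11]. Hence

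$$
\Lambda_\rho=A+\varepsilon B_1+\varepsilon^2B_2+O(\varepsilon^3)\quad\text{in }\Psi^1,
$$

where $B_1$ and $B_2$ are bounded in $\Psi^1$, and $B_1$ is linear in $\psi$.

We apply the averaging method of Weinstein [19]; see also [7]. For a self-adjoint $P\in\Psi^1$ put $P(t)=e^{itA}Pe^{-itA}$, and

$$
P^{\rm av}=\frac1{2\pi}\int_0^{2\pi}P(t)\,dt,\qquad G_P=\frac1{2\pi}\int_0^{2\pi}tP(t)\,dt .
$$

By Egorov's theorem, these are continuous linear operations on $\Psi^1$. Since $e^{2\pi iA}=I$, we have $[A,P^{\rm av}]=0$ and $i[A,G_P]=P-P^{\rm av}$.

Conjugation by $e^{i\varepsilon G_{B_1}}$ therefore replaces $B_1$ by $B_1^{\rm av}$, up to terms of order $\varepsilon^2$. A second conjugation averages the coefficient of $\varepsilon^2$. Using Egorov's theorem and Taylor's formula, we find that $\Lambda_\rho$ is unitarily equivalent to

$$
A+Q+O(\varepsilon^3)\ \text{ in }\Psi^1,\qquad Q=\varepsilon B_1^{\rm av}+\varepsilon^2Q_2,\qquad [A,Q]=0,
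$$

with $Q_2$ self-adjoint and bounded in $\Psi^1$.

The remainder changes the positive eigenvalues by a relative error $O(\varepsilon^3)=o(\delta)$. By (5.1), there is $\ell'\le\ell$ with $\ell'=\ell(1-o(\delta))$ such that

$$
A+Q\ \text{ has at most $n_\ell$ eigenvalues below }\ell'.\tag{5.4}
$$

Let $|\xi|q(\gamma)$ be the principal symbol of $Q$. Then $q/\varepsilon$ is bounded in $C^\infty(\Gamma)$. The conjugations preserve the phase volume of the set where the principal symbol is at most one. Therefore

$$
\int_\Gamma(1+q)^{1-N}\,d\gamma=1+\delta+o(\delta).\tag{5.5}
$$

Let $n(x)$ be the polynomial of degree $N-1$ with $n(j)=n_j$. By (5.5), for $x$ comparable to $\ell$,

$$
\int_\Gamma n\Big(\frac x{1+q}\Big)\,d\gamma=n(x)\big(1+\delta+o(\delta)\big)+O(\varepsilon\ell^{N-2}).\tag{5.6}
$$

Let $\mu_{j,\gamma}$ be the spectral measure of $A+Q$ in the state $e_{j,\gamma}$. By (2.7), the eigenvalue counting measure of $A+Q$ is $\sum_jd_j\int\mu_{j,\gamma}\,d\gamma$. Lemma 2.2, applied to $Q/\varepsilon$, gives

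$$
\begin{aligned}
\int\big(x-j(1+q(\gamma))\big)\,d\mu_{j,\gamma}(x)&=O(\varepsilon),\\
\int\big(x-j(1+q(\gamma))\big)^2\,d\mu_{j,\gamma}(x)&=O\big(\varepsilon^2(1+j)\big).
\end{aligned}\tag{5.7}
$$

**Step 3: a first bound on $\delta$.** Put $y=\ell'/(1+q(\gamma))$. For $j<y$, Chebyshev's inequality gives

$$\mu_{j,\gamma}(-\infty,\ell')\ge1-\min\Big\{1,\frac{C\ell\varepsilon^2}{(y-j)^2}\Big\}.$$

Sum over $j$ with weights $d_j$, integrate over $\Gamma$, and use (5.4) and (5.6). We obtain

$$
n_\ell\ge n_\ell(1+\delta/2)-C(1+\varepsilon\sqrt\ell)\,\ell^{N-2}.
$$

Together with (5.3), this implies

$$
\delta\le C\ell^{-0.99},\qquad \varepsilon^2\le C\ell^{-0.98}.\tag{5.8}
$$

**Step 4: a smoothed counting function.** The counting function oscillates with period close to one and amplitude up to $\ell^{N-2}$; see [14] for the general theory of such oscillations. We remove them by averaging over one period.

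Let $T=\lfloor\ell^{0.1}\rfloor$ and $F_0(x)=\min\{1,\max\{0,\frac12-x\}\}$. Let $F$ be the convolution of $F_0$ with a standard even mollifier supported in $[-1/T,1/T]$. Put $z=\ell'-\frac12-\frac1T$.

Let $\mathcal N$ be the number of eigenvalues of $A+Q$ in $I=[\ell'-\frac34,\ell'-\frac14]$. The function $F(\cdot-z)$ vanishes on $[\ell',\infty)$ and is at most $3/4$ on $I$. By (5.4),

$$
n_\ell\ge\operatorname{Tr}F(A+Q-z)+\mathcal N/4.\tag{5.9}
$$

Define

$$
\pi_k=\frac{(T-|k|)_+}{T^2},\qquad F_T(x)=\sum_{k\in\mathbb Z}\pi_kF(x-k).
$$

The aim of this step is to prove that

$$
\operatorname{Tr}F(A+Q-z)=\operatorname{Tr}F_T(A+Q-z)+O(\ell^{N-2-0.16}).\tag{5.10}
$$

For $s\in\mathbb R$ put $W=F(Q+s)$ and $t_j(s)=d_j^{-1}\operatorname{Tr}(\Pi_jW)\in[0,1]$. The operator $\sum_px_p\Pi_jx_p$ has kernel $d_j(x\cdot y)\varphi_j(x\cdot y)$, and $\sum_px_p^2=1$. The three-term recurrence for $\varphi_j$ therefore gives

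$$
\frac{(j+2\alpha)t_{j+1}+jt_{j-1}}{2(j+\alpha)}-t_j=-\frac1{2d_j}\sum_{p=1}^N\operatorname{Tr}\big(\Pi_j[x_p,[x_p,W]]\big).\tag{5.11}
$$

The operators $\varepsilon^{-1}[x_p,Q]$ and $\varepsilon^{-1}[x_p,[x_p,Q]]$ are bounded in $\Psi^0$ and $\Psi^{-1}$, respectively. Since $Q$ preserves $H_j$, Duhamel's formula gives, for $j\ge\ell/2$,

$$
\|[x_p,[x_p,e^{itQ}]]\Pi_j\|\le C\big(\varepsilon^2t^2+\varepsilon|t|/\ell\big).
$$

Also $\int(1+|t|)|\widehat{F'}(t)|\,dt\le CT$. By Fourier inversion, the right-hand side of (5.11) is $O(T\varepsilon^2+T\varepsilon/\ell)$. Using (5.8), we get

$$|t_{j+1}-2t_j+t_{j-1}|\le C\ell^{-0.88}\qquad(j\ge\ell/2),$$

uniformly in $s$. The weights $\pi_k$ are even and sum to one, so for $j$ near $\ell$

$$
t_j(s)=\sum_k\pi_kt_{j+k}(s)+O(\ell^{-0.68}).\tag{5.12}
$$

Now $\operatorname{Tr}F(A+Q-z)=\sum_jd_jt_j(j-z)$. Let $J=\{j:|j-\ell|\le\ell^{0.52}\}$. Since $\|Q\Pi_j\|\le C\varepsilon(1+j)$, the terms of the two traces in (5.10) agree outside $J$. They equal $d_j$ below $J$ and zero above it.

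For $j\in J$ we use (5.12), at a total cost $O(\ell^{N-2-0.16})$. We then change the summation index to $i=j+k$. Replacing $d_{i-k}$ by $d_i$ costs $O(|J|T\ell^{N-3})$.

It remains to move the range of summation from $J+k$ back to $J$. Near the upper end the terms vanish. Near the lower end the factors $t_i$ equal one, so the change is $k\,d_{\min J}+O(T^2\ell^{N-3})$, up to a sign independent of $k$. The main term cancels because $\sum k\pi_k=0$. The resulting sum is

$$\sum_{i\in J}d_i\sum_k\pi_kt_i(i-k-z),$$

which is the contribution of $J$ to $\operatorname{Tr}F_T(A+Q-z)$. This proves (5.10).

**Step 5: evaluation of the smoothed trace.** The function $F_T'$ is a mollification of the step function with values $-\pi_k$. Hence it is supported in $[-T,T]$, and

$$|F_T'|\le \frac1T,\qquad |F_T'(x+h)-F_T'(x)|\le\frac{1+|h|}{T^2}.$$

Considering the cases $|x|\le2T$ and $|x|>2T$ separately, we obtain

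$$
|F_T(x+h)-F_T(x)-hF_T'(x)|\le C\,\frac{1+h^2}{T^2+x^2}.
$$

Apply this with $x=j(1+q(\gamma))-z$, integrate against $\mu_{j,\gamma}$, and sum over $j\in J$. By (5.7) and (5.8), the total error is at most

$$C\Big(\varepsilon+\frac{1+\ell\varepsilon^2}T\Big)\ell^{N-2}\le C\ell^{N-2-0.08}.$$

There is no error for $j\notin J$. Thus

$$
\operatorname{Tr}F_T(A+Q-z)=\int_\Gamma\sum_jd_jF_T\big(j(1+q)-z\big)\,d\gamma+O(\ell^{N-2-0.08}).
$$

Put $y=z/(1+q)$. Replacing $F_T((1+q)(j-y))$ by $F_T(j-y)$ costs $O(\varepsilon T\ell^{N-2})$. The sum $\sum_jd_jF_0(j-y)$ is the piecewise linear interpolant of the numbers $n_j$, evaluated at $y+\frac12$. Since $F_T$ is a symmetric average of translates of $F_0$,

$$
\sum_jd_jF_T(j-y)=n\big(y+\tfrac12\big)+O(T^2\ell^{N-3}).
$$

Now use (5.6) and $z+\frac12=\ell'-1/T$. Together with (5.10), this gives

$$
\operatorname{Tr}F(A+Q-z)\ge n_\ell(1+\delta/2)-C\ell^{N-2-0.08}.
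$$

Comparison with (5.9) and (5.3) yields

$$
\mathcal N\le C\ell^{N-2-0.08},\qquad \delta\le C\ell^{-1.08},\qquad \ell\varepsilon^2\to0,\qquad \ell-\ell'\to0.\tag{5.13}
$$

**Step 6: the clusters do not reach each other.** We show that eventually $\ell\max q\le3/4$. Suppose the contrary. By (5.5), $\min q<0$. Hence the range of

$$g=\frac{\ell-\frac12}{1+q}$$

is an interval which contains $[\ell-1.2,\ell-0.5]$. The set $\Sigma=\{x\in\mathbb R:\operatorname{dist}(x,\mathbb Z)\le1/10\}$ therefore occupies a fixed proportion of this range. Let $\Gamma'=g^{-1}(\Sigma)$.

The function $q$ is bounded in $C^\infty$ and has oscillation at least $3/(4\ell)$. Interpolation gives

$$\|\nabla g\|_\infty\le C\ell^{1/(200N)}\operatorname{osc}g.$$

Let $\Phi$ be a primitive of $\mathbf 1_\Sigma$. The gradient of $\Phi\circ g$ vanishes outside $\Gamma'$. Since $\dim\Gamma<2N$, Morrey's inequality gives

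$$
c\operatorname{osc}g\le\operatorname{osc}(\Phi\circ g)\le C\|\nabla(\Phi\circ g)\|_{L^{2N}}\le C\|\nabla g\|_\infty|\Gamma'|^{1/(2N)}.
$$

Thus $|\Gamma'|\ge c\,\ell^{-0.01}$.

For $\gamma\in\Gamma'$, let $j$ be the integer nearest to $g(\gamma)$. Then $|j(1+q(\gamma))-(\ell-\frac12)|\le1/9$. By (5.7) and (5.13), $\mu_{j,\gamma}(I)\ge1/2$. It follows that $\mathcal N\ge c\,\ell^{N-2-0.01}$, which contradicts (5.13).

**Step 7: conclusion.** The sharp Gårding inequality gives $Q\le(\max q)A+C\varepsilon$. By Step 6, all the $n_\ell$ eigenvalues of $A+Q$ on $H_0\oplus\dots\oplus H_{\ell-1}$ are at most $\ell-\frac14+C\varepsilon<\ell'$. We now find one more eigenvalue below $\ell'$, on $H_\ell$.

By Lemma 2.2,

$$
\langle Qe_{\ell,\gamma},e_{\ell,\gamma}\rangle=\ell q(\gamma)+\varepsilon r(\gamma)+O(\varepsilon^2),
$$

where $r=O(1)$ is the remainder corresponding to $B_1^{\rm av}$. The integral $\int_\Gamma r\,d\gamma$ is a continuous, rotation invariant linear functional of $\psi$. It vanishes for $\psi=1$, since then $B_1=-A$. Hence it vanishes for every $\psi$.

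Consider the positive weight

$$
p=\frac{1-(1+q)^{1-N}}{(N-1)q}=1+O(\varepsilon),
$$

with $p=1$ where $q=0$. By (5.5), $\int pq\,d\gamma=-(1+o(1))\delta/(N-1)$. Using (5.3), we obtain

$$
\int_\Gamma p\,\langle Qe_{\ell,\gamma},e_{\ell,\gamma}\rangle\,d\gamma=-(1+o(1))\frac{\ell\delta}{N-1}+O(\varepsilon^2)=-(1+o(1))\frac{\ell\delta}{N-1}.
$$

So $A+Q$ has an eigenvalue on $H_\ell$ which is at most $\ell(1-\delta/N)<\ell'$. This contradicts (5.4) and completes the proof. ∎

## 6. Proof of Theorem 3.3

Suppose that there are domains $\Omega_i\in C^{K,1}_M(\mathcal A)$ of volume $|B|$, none of them a ball, and integers $\ell_i\to\infty$ such that $\lambda_{n_{\ell_i}}(\Omega_i)\ge\ell_i$.

By the Arzelà–Ascoli theorem, along a subsequence the functions describing $\partial\Omega_i$ converge in $C^K$. They define a limit domain $\Omega$ of volume $|B|$, and $\Omega_i$ is the image of $\Omega$ under a diffeomorphism which tends to the identity in $C^1$. By the minimax principle,

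$$\lambda_n(\Omega_i)=(1+o(1))\lambda_n(\Omega)\quad\text{uniformly in }n.$$

Weyl's law (2.1) then gives $\delta(\Omega)\le0$, so $\Omega$ is a ball.

After a translation, $\Omega_i=\Omega_{\rho_i}$ with $\rho_i\to0$ in $C^K$. Since $\delta(\Omega_i)>0$, Theorem 3.2 gives $\lambda_{n_{\ell_i}}(\Omega_i)<\ell_i$ for large $i$. This is a contradiction. ∎

## 7. Proof of Proposition 3.4

By the first variation formula of [15, 18], the eigenvalues of $\Omega_{t\rho}$ which issue from $\ell$ have the form $\ell+t\mu+o(t)$ as $t\downarrow0$. Here $\mu$ runs through the eigenvalues of the form

$$
(Y,Y')\mapsto\sum_mc_m(\ell)\int_{\mathbb S}(\Pi_m\rho)\,YY'\qquad\text{on }H_\ell,
$$

and $c_m(\ell)=-\kappa_m/2-\ell\ne0$.

Fix $e\in\mathbb S$ and choose

$$\rho(\theta)=-\sum_{m=1}^{2\ell}\frac{d_m\,\varphi_m(\theta\cdot e)}{c_m(\ell)}.$$

The form becomes $\int_{\mathbb S}YY'-Y(e)Y'(e)$. It has the simple eigenvalue $1-d_\ell$, and all its other eigenvalues equal $1$.

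Since $\rho$ has mean zero, the dilation which restores the volume is $1+O(t^2)$. For the dilated domains, $\lambda_n=\ell+t+o(t)$ whenever $n_\ell<n<n_{\ell+1}$. ∎
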